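\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}

\begin{document}

\title{The maximal density of product-free sets in an arbitrary finite ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B05, 11B75, 16P10}

\begin{abstract}
Let $D(R)$ be the largest density of a subset of a finite ring $R$ containing no solution to $ab=c$. We show that $1-D(R)$ lies between two fixed powers of the proportion of von Neumann regular elements of $R$, up to absolute constants. This characterizes the finite rings, commutative or not, that have product-free sets of density close to $1$. For $R=\Z/n\Z$ we find the order of magnitude of $1-D(R)$ for every $n$. We also prove that the moduli $n$ with $D(\Z/n\Z)>u$ have an asymptotic density for each $u$, as Kurlberg, Lagarias and Pomerance predicted.
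\end{abstract}

\maketitle

\section{Introduction}

A subset of an abelian group is \emph{sum-free} if it contains no solution to $a+b=c$. In a finite group such a set has density at most $\frac12$, and Green and Ruzsa \cite{GR} found the largest possible density in every finite abelian group. The bound $\frac12$ persists in nonabelian groups, where the truth can be far smaller; see Kedlaya \cite{Ked} and Gowers \cite{Gow}.

The multiplication of a ring behaves quite differently. Let $R$ be a finite ring with identity. Call $\cS\subset R$ \emph{product-free} if $ab\ne c$ for all $a,b,c\in\cS$, and let $D(R)$ be the maximum of $|\cS|/|R|$ over such sets. We abbreviate $D(\Z/n\Z)$ to $D(n)$.

Pomerance and Schinzel \cite{PS} proved that $D(n)<\frac12$ outside a set of $n$ of very small upper density. Kurlberg, Lagarias and Pomerance \cite{KLP1} then discovered that $D(n)$ can be arbitrarily close to $1$. In \cite{KLP2} they showed that, up to constants, the minimal order of $1-D(n)$ is
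\begin{equation}\label{eq-KLP}
(\log\log n)^{-\eta}(\log\log\log n)^{-1/2},\qquad \eta:=1-\tfrac12\e\log2=0.0579\ldots.
\end{equation}
This describes the extreme moduli. Unlike the theorem of Green and Ruzsa, it does not say what happens for a given modulus, nor which property of a ring allows nearly all of it to be product-free.

Our principal result identifies that property. An element $a\in R$ is \emph{regular}, in the sense of von Neumann, if $aba=a$ for some $b\in R$. Let $\rho(R)$ be the proportion of regular elements of $R$.

\begin{theorem}\label{thm-ring}
There are absolute constants $c,C>0$ such that every finite ring $R$ with identity satisfies
$$
\tfrac13\rho(R)\le 1-D(R)\le C\rho(R)^{c}.
$$
\end{theorem}

Thus, along any sequence of finite rings, $D(R)\to1$ if and only if $\rho(R)\to0$. For example, let $R$ be the ring of upper triangular $m\times m$ matrices over $\F_q$. Every commutative quotient of $R$ is a product of fields, and so has $D\le\frac23$. Nevertheless, once $m/q$ is large,
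\begin{equation}\label{eq-tri}
\log\frac1{1-D(R)}\asymp\frac mq.
\end{equation}

For $\Z/n\Z$ we can be more precise. Put
$$
\lambda(n):=\sum_{p^2\mid n}\frac1p,
$$
so that $\rho(\Z/n\Z)\asymp\e^{-\lambda(n)}$.

\begin{theorem}\label{thm-mod}
Uniformly for all positive integers $n$,
$$
1-D(n)\asymp\frac{\e^{-\eta\lambda(n)}}{\sqrt{1+\lambda(n)}}.
$$
\end{theorem}

We have $\lambda(n)\le\log\log\log n+O(1)$, with equality for the squares of primorials, so this contains both theorems of \cite{KLP2}.

Our last result concerns the set $\Nn(u)=\{n:D(n)>u\}$. It was observed in \cite[Section 5]{KLP1} that $\Nn(u)$ has a logarithmic density, and it was predicted there that the asymptotic density exists as well. By the \emph{squarefull part} of $n$ we mean its largest squarefull divisor.

\begin{theorem}\label{thm-dist}
For each squarefull $s\ge1$ there is a number $D^*(s)$ such that every $n\ge2$ with squarefull part $s$ satisfies
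$$
0\le D^*(s)-D(n)\ll\frac1{\log n}.
$$
For every $u\in[0,1)$ the set $\Nn(u)$ has asymptotic density
$$
\delta(u)=\frac6{\pi^2}\sum_{\substack{s\ {\rm squarefull}\\ D^*(s)>u}}\frac1s\prod_{p\mid s}\Big(1+\frac1p\Big)^{-1}.
$$
Moreover, as $u\to1^-$,
$$
\log\log\frac1{\delta(u)}\asymp\Big((1-u)^2\log\frac1{1-u}\Big)^{-1/(2\eta)}.
$$
\end{theorem}

Most of the work lies in the upper bound of Theorem~\ref{thm-ring}, which we now sketch. The construction in \cite{KLP1} rests on the additivity of the number of prime factors, and uses the decomposition of $\Z/n\Z$ into many local rings. A general ring offers neither. What remains is that the coranks of an element in the simple quotients of $R$ cannot decrease under multiplication. From these coranks we build a monotone statistic that is sharply concentrated. If $x$, $y$ and $xy$ all give it a typical value, then they have nearly the same coranks in the quotients that matter. We show that this forces many linear conditions on the component of $xy$ in the radical. The statistic is supported on a sparse graph, chosen so that a union bound over the possible kernels of $x$ and $y$ costs less than these conditions save.

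We do not determine the best exponent $c$ in Theorem~\ref{thm-ring}. Theorem~\ref{thm-mod} shows that it cannot exceed $\eta$, and our proof gives a much smaller value. Pomerance and Schinzel asked whether, for $u\ge\frac12$, the members of $\Nn(u)$ that are minimal under divisibility are all squarefull. Theorem~\ref{thm-dist} gives an approximate form of this, but the exact question remains open.

Sections \ref{sec-prelim}--\ref{sec-main} contain the proof of Theorem~\ref{thm-ring}. Theorems \ref{thm-mod} and \ref{thm-dist} are proved in Sections \ref{sec-mod} and \ref{sec-dist}.

\medskip
\paragraph{\bf Notation.} Rings are finite and associative, with an identity. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ when $A\ll B\ll A$. All implied constants are absolute. The symbols $\Prob$ and $\E$ refer to a uniformly random element of the ring, and $p$ denotes a prime.

\section{Preliminaries: Regular Elements and Coranks}\label{sec-prelim}

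We use the standard structure theory of finite rings, as in \cite{Lam}. The Jacobson radical $J$ of $R$ is nilpotent, and
$$
R/J\cong\prod_{i\in V}M_{m_i}(\F_{q_i})
$$
for a finite index set $V$. We write $\bar a=(\bar a_i)_{i\in V}$ for the image of $a\in R$. An element is a unit if and only if its image is. The diagonal matrix units of $R/J$ lift to orthogonal idempotents of $R$ with sum $1$, and two lifts belonging to the same factor are conjugate by a unit. Fix such lifts, and let $e_i$ be one belonging to the factor $i$.

We call a sum of distinct lifts a \emph{diagonal idempotent}. If $g$ is diagonal and $M$ is a finite left $R$-module, then
\begin{equation}\label{eq-size}
|gM|=\prod_{i\in V}|e_iM|^{\operatorname{rank}\bar g_i},
\end{equation}
and similarly on the right. For $a\in R$ put
$$
k_i(a):=m_i-\operatorname{rank}\bar a_i,\qquad Z(a):=\{i\in V:k_i(a)\ge1\}.
$$
The random variables $k_i$ are independent, and
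\begin{equation}\label{eq-sylv}
\max\{k_i(x),k_i(y)\}\le k_i(xy)\le k_i(x)+k_i(y).
\end{equation}

After multiplying $z\in R$ on both sides by units depending only on $\bar z$, we may suppose that $z\equiv\gamma\pmod J$, where $\gamma=1-g$ and $g$ is diagonal. Then $\gamma z\gamma$ is invertible in the ring $\gamma R\gamma$, and we may form the Schur complement
\begin{equation}\label{eq-schur}
\sigma(z):=gzg-gz\gamma(\gamma z\gamma)^{-1}\gamma zg\in gJg.
\end{equation}
If $z$ is uniform on $\gamma+J$, then its four blocks $\gamma z\gamma$, $\gamma zg$, $gz\gamma$, $gzg$ are independent, and the last is uniform on $gJg$. Hence $\sigma(z)$ is uniform on $gJg$.

\begin{lemma}\label{lem-reg}
The regular elements of $R$ are those of the form $u\gamma v$, with $u,v$ units and $\gamma$ idempotent. Further,
\begin{equation}\label{eq-rho}
\rho(R)=\E\prod_{i,j\in V}|e_iJe_j|^{-k_ik_j}.
\end{equation}
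\end{lemma}

\begin{proof}
Regularity is unaffected by multiplication by units. For $z\in\gamma+J$, block elimination gives $z=u(\gamma+\sigma)v$ with $u,v$ units and $\sigma=\sigma(z)$. If $\sigma=0$, then $z$ is regular. Conversely, suppose $(\gamma+\sigma)b(\gamma+\sigma)=\gamma+\sigma$. Multiplying by $g$ on both sides gives $\sigma b\sigma=\sigma$, so $\sigma=0$ because $\sigma b$ is nilpotent. The proportion of regular elements in $\gamma+J$ is therefore $1/|gJg|$, and \eqref{eq-rho} follows from \eqref{eq-size}.
\end{proof}

For $\Z/n\Z$ this gives $\rho=\prod_{p^a\|n}(1-p^{-1}+p^{-a})$. For triangular matrices it gives $\rho=\E\,q^{-|Z|(|Z|-1)/2}$, where $|Z|$ is binomial with parameters $m$ and $1/q$. In that case $(1-1/q)^m\le\rho\le2(1-1/(2q))^m$, so Theorem~\ref{thm-ring} implies \eqref{eq-tri}.

The lower bound in Theorem~\ref{thm-ring} is now quickly obtained.

\begin{lemma}\label{lem-lower}
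We have $1-D(R)\ge\frac13\rho(R)$.
\end{lemma}

\begin{proof}
Let $U$ be the unit group. The regular elements form a disjoint union of sets $U\gamma U$ with $\gamma$ idempotent. If $u,v,w$ are independent and uniform on $U$, then each of
$$
x=u\gamma v,\qquad y=v^{-1}\gamma w,\qquad xy=u\gamma w
$$
is uniform on $U\gamma U$. A product-free set omits one of the three, so it omits at least a third of $U\gamma U$.
\end{proof}

Finally, put
$$
\pi_i:=\Prob(k_i\ge1),\qquad w_i(k):=k+\binom k2\log_2q_i.
$$
The weight $w_i$ grows fast enough to control the number of subspaces of a kernel, but slowly enough to have an exponential moment.

\begin{lemma}\label{lem-weights}
For each $i\in V$ the following hold.
\begin{enumerate}
\item[(i)] We have $1/q_i\le\pi_i\le\frac34$ and $\sum_{k\ge1}2^{w_i(k)}\Prob(k_i=k)\le14\pi_i$.
\item[(ii)] If $0\le l<k$ and $\Delta=w_i(k)-w_i(l)$, then $\Delta\ge k-l$, and $\F_{q_i}^k$ has at most $4^{\Delta}$ subspaces of dimension $l$.
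\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$. Since $\prod_{j\ge1}(1-q^{-j})>\frac14$, the number $\pi=1-\prod_{j=1}^m(1-q^{-j})$ lies in $[1/q,\frac34]$, and $\F_q^k$ has at most $4q^{l(k-l)}$ subspaces of dimension $l$. As $\binom k2-\binom l2\ge l(k-l)$, we have $4q^{l(k-l)}\le2\cdot2^\Delta\le4^\Delta$, which gives (ii).

A random $m\times m$ matrix annihilates some $k$-dimensional subspace with probability at most $4q^{k(m-k)}q^{-mk}=4q^{-k^2}$. So the sum in (i) is at most
$$
4\sum_{k\ge1}2^kq^{-k(k+1)/2}\le\frac8q\sum_{k\ge1}2^{-k(k-1)/2}<\frac{14}q\le14\pi.\qedhere
$$
\end{proof}

\section{Products with Prescribed Kernels}\label{sec-prod}

In $\Z/p^2\Z$, a product of two non-units is zero, while a random non-unit is zero with probability only $1/p$. In this section we prove a form of this fact valid in every finite ring. The saving comes from the indices at which the second inequality in \eqref{eq-sylv} is strict.

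\begin{prop}\label{prop-prod}
Fix $\bar z\in R/J$, with coranks $k_i$. For each $i\in V$, fix a subspace $A_i$ of the left kernel of $\bar z_i$ and a subspace $B_i$ of its right kernel, of dimensions $a_i$ and $b_i$. Let $N$ be the number of $i\in V$ such that
$$
a_i+b_i>k_i\qquad\text{and}\qquad e_iJe_j\ne0\ \text{ for some $j$ with $b_j>0$}.
$$
Consider the lifts $z\in R$ of $\bar z$ that can be written as $z=xy$, where each $\bar x_i$ has left kernel $A_i$ and each $\bar y_i$ has right kernel $B_i$. They form a proportion at most $2^{-N}$ of all lifts of $\bar z$.
\end{prop}

\begin{proof}
By \eqref{eq-sylv} we may assume that $a_i+b_i\ge k_i$ for all $i$. Replacing $(x,y,z)$ by $(ux,yv,uzv)$ for suitable fixed units $u,v$, we may also assume that there are diagonal idempotents $f,g,h$, with $fg=f$ and $hg=h$, such that $z\equiv\gamma:=1-g\pmod J$, the space $A_i$ is the row space of $\bar h_i$, and $B_i$ is the column space of $\bar f_i$.

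Suppose that $z=xy$ as in the statement. Then $hx\in J$. Since $\bar y$ and $1-\bar f$ have the same right kernels, we may replace $(x,y)$ by $(xt,t^{-1}y)$, with $t$ a unit, so as to have $y\equiv f':=1-f\pmod J$. Define
$$
\alpha:=h-hz\gamma(\gamma z\gamma)^{-1},\qquad \beta:=f-(f'yf')^{-1}f'yf,
$$
the inverses being taken in $\gamma R\gamma$ and $f'Rf'$. We have $\alpha\equiv h\pmod J$, so $\alpha x\in J$. Also $f'y\beta=0$ and $fy\in J$, so $y\beta=fy\beta\in fJ$. Therefore
\begin{equation}\label{eq-azb}
\alpha z\beta=(\alpha x)(y\beta)\in JfJ.
\end{equation}

On the other hand, $\alpha z\gamma=0$ and $\alpha zg=h\sigma$, where $\sigma=\sigma(z)$ is given by \eqref{eq-schur}. Further, $g\beta=f+b$, where $b=(g-f)\beta\in(g-f)Jf$. Thus $\alpha z\beta=h\sigma(f+b)$. This element is fixed by right multiplication by $f$, so \eqref{eq-azb} gives
\begin{equation}\label{eq-cond}
h\sigma f+h\sigma(g-f)\,b\in JfJf\qquad\text{for some }b\in(g-f)Jf.
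\end{equation}

Condition \eqref{eq-cond} involves only $z$, and we estimate its probability for $z$ uniform on $\gamma+J$. Let $M$ be the left module $Jf/JfJf$. Since $\sigma$ is uniform on $gJg$, the class of $h\sigma f$ is uniform on $hM$ and independent of $h\sigma(g-f)$. Only the class of $b$ in $(g-f)M$ matters in \eqref{eq-cond}. Conditioning on $h\sigma(g-f)$ and using \eqref{eq-size}, we find that \eqref{eq-cond} has probability at most
$$
\frac{|(g-f)M|}{|hM|}=\prod_{i\in V}|e_iM|^{k_i-a_i-b_i}.
$$
No exponent here is positive. If $e_iM=0$, then $e_iJf=(e_iJf)(fJf)$, which forces $e_iJf=0$ because $J$ is nilpotent. Hence each of the $N$ indices in the statement has $e_iM\ne0$ and contributes a factor at most $\frac12$.
\end{proof}

\section{A Sparse Graph and Two Statistics}\label{sec-graph}

The set $Z(z)$ may be far larger than $\log(1/\rho(R))$, in which case there are too many choices of kernels to sum Proposition~\ref{prop-prod} over them. We shall remove most of $Z(z)$ by passing to a quotient ring. This takes some care, since killing $e_v$ may also kill $e_iJe_j$ for other indices $i,j$.

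Say that a simple right $R$-module has \emph{type} $j$ if $e_j$ does not annihilate it. A finite right module $M$ has a composition factor of type $j$ if and only if $Me_j\ne0$. For each $i\in V$, fix a composition series of the right module $e_iJ$, and write down the types of its factors in order of first appearance, starting from the top. We call this the \emph{list} of $i$. Its entries are the $j$ with $e_iJe_j\ne0$.

We now select certain ordered pairs of indices. At any stage, the \emph{load} $d(v)$ of $v\in V$ is the sum of $\pi_u$ over the selected pairs $(u,v)$ and $(v,u)$ with $u\ne v$, increased by $1$ if $(v,v)$ has been selected. Take each $i\in V$ in turn and run through its list. On reaching the entry $j$, select $(i,j)$ if the current loads of $i$ and $j$ are both less than $1$.

From now on $d(v)$ denotes the final load. Put
$$
Q:=\{v:d(v)\ge1\},\qquad Q_0:=\{v:(v,v)\text{ is selected}\}\subset Q,
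$$
and
\begin{equation}\label{eq-L}
L:=\sum_{v\in V}\pi_vd(v)=\sum_{v\in Q_0}\pi_v+2\sum_{\substack{(i,j)\ {\rm selected}\\ i\ne j}}\pi_i\pi_j.
\end{equation}
Three properties follow directly from the construction.
\begin{enumerate}
\item[(a)] Every load is less than $2$.
\item[(b)] If $e_iJe_j\ne0$, then $(i,j)$ is selected or one of $i,j$ lies in $Q$.
\item[(c)] If $(i,j)$ is selected and $j'$ precedes $j$ on the list of $i$, then $(i,j')$ is selected or $j'\in Q$.
\end{enumerate}

\begin{lemma}\label{lem-L}
We have $\rho(R)\ge\e^{-3L}$.
\end{lemma}

\begin{proof}
If $Z(a)$ avoids $Q$ and contains no selected pair, then the product in \eqref{eq-rho} equals $1$, by (b). Harris's inequality \cite{Har} states that decreasing events in a product probability space are positively correlated. Since $1-t\ge\e^{-2t}$ on $[0,\frac34]$, it gives
$$
\rho(R)\ge\prod_{v\in Q}(1-\pi_v)\prod_{\substack{(i,j)\ {\rm selected}\\ i\ne j}}(1-\pi_i\pi_j)\ge\e^{-2L}\e^{-L}.\qedhere
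$$
\end{proof}

Let $\Gamma(v)$ be the set of $u\ne v$ such that $(u,v)$ or $(v,u)$ is selected. For $Z\subset V$ define
$$
Z^*:=\{v\in Z: v\in Q\ \text{ or }\ \Gamma(v)\cap Z\ne\emptyset\}.
$$

\begin{lemma}\label{lem-quot}
Let $K$ be the two-sided ideal generated by the $e_v$ with $v\in Z\setminus Z^*$. If $(i,j)$ is selected and $i,j\in Z$, then $i,j\in Z^*$ and $e_iJe_j\not\subset K$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $H$ be the term of the composition series of $e_iJ$ immediately below the first factor of type $j$, so that $e_iJe_j\not\subset H$. The module $e_iR/e_iJ$ is simple of type $i$. Hence the types occurring in $e_iR/H$ are $i$, $j$, and the entries preceding $j$ on the list of $i$. By (c), none of them lies in $Z\setminus Z^*$. Thus $K$ annihilates $e_iR/H$, that is, $e_iK\subset H$. It follows that $e_iJe_j\not\subset K$.
\end{proof}

We next define the statistics. Fix a linear order on $V$. Given $Q'\subset Q$ and sets $\Gamma'(v)\subset\Gamma(v)$, let $\xi_v^0$ be the indicator of $v\in Q'$. Let $\xi_v^-(a)$ indicate that $Z(a)\cap\Gamma'(v)$ has a member smaller than $v$, and let $\xi_v^+(a)$ indicate that it has a member larger than $v$. We use two functions of the form
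\begin{equation}\label{eq-F}
F(a)=\sum_{v\in V}\psi_v(k_v(a))\big(\xi_v^0+\xi_v^-(a)+\xi_v^+(a)\big).
\end{equation}
\begin{itemize}
\item The function $W$ has $\psi_v=w_v$, $Q'=Q$ and $\Gamma'(v)=\Gamma(v)$.
\item The function $Y$ has $\psi_v(k)=\min\{1,k\}$, $Q'=Q_0$, and $\Gamma'(v)$ the set of $u\ne v$ with $(v,u)$ selected.
\end{itemize}

\begin{lemma}\label{lem-conc}
We have $L/6\le\E Y\le\E W\le28L$. There is an absolute constant $c_0>0$ such that, for $F\in\{W,Y\}$ and $0<\epsilon\le1$,
$$
\Prob(|F-\E F|>\epsilon L)\le6\e^{-c_0\epsilon^2L}.
$$
\end{lemma}

\begin{proof}
Put $\mu_v=\E\,\psi_v(k_v)$. In both cases $\pi_v\le\mu_v\le14\pi_v$, by Lemma~\ref{lem-weights}. The variables $\xi_v^\pm$ are independent of $k_v$, and $\E(\xi_v^-+\xi_v^+)\le d(v)$. As also $\xi_v^0\le d(v)$, we get $\E W\le28L$. Clearly $Y\le W$.

For $Y$, write $d'(v)=\sum_{u\in\Gamma'(v)}\pi_u<2$. Then $\E(\xi_v^-+\xi_v^+)\ge1-\e^{-d'(v)}\ge d'(v)/3$, and \eqref{eq-L} gives $\E Y\ge L/6$.

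Now let $\xi_v$ stand for one of $\xi_v^0,\xi_v^-,\xi_v^+$, the same choice for every $v$, and put
$$
G=\sum_v\psi_v(k_v)\xi_v,\qquad M=\sum_v\mu_v\xi_v.
$$
Then $\E G=\E M\le28L$. Let $|\theta|\le\frac12$. For $t\ge0$ we have $\e^{\theta t}\le1+\theta t+\theta^2t^2\e^{t/2}$, and $t^2\e^{t/2}\ll2^t$. Since $\psi_v(0)=0$, Lemma~\ref{lem-weights}(i) gives
$$
\E\,\e^{\theta\psi_v(k_v)}\le\e^{\theta'\mu_v},\qquad\theta':=\theta+C_1\theta^2,
$$
with $C_1$ absolute. Reveal the $k_v$ in increasing order, or in decreasing order in the case of $\xi^+$. Each $\xi_v$ is then known before $k_v$ is revealed, and so
\begin{equation}\label{eq-mart}
\E\,\e^{\theta G-\theta'M}\le1.
\end{equation}

To treat $M$ we use an inequality of Boucheron, Lugosi and Massart \cite{BLM}, in the form given by Vondr\'ak \cite[Section 3]{Von}. Let $\phi$ be a nonnegative submodular set function whose increments lie in $[0,1]$, evaluated at a random set whose elements are chosen independently. Then for all real $t$,
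$$
\log\E\,\e^{t(\phi-\E\phi)}\le(\e^t-t-1)\E\phi.
$$
As a function of $Z(a)$, the quantity $M$ is either constant or a nonnegative combination of indicators of meeting fixed sets, so it is submodular. Adding $u$ to $Z(a)$ increases it by at most $14d(u)<28$. We may therefore take $\phi=M/28$ and $t=28\theta'$, which gives
$$
\E\,\e^{\theta'M}\le\exp\big(\theta\,\E G+O(\theta^2L)\big).
$$
Together with \eqref{eq-mart} and the Cauchy--Schwarz inequality, this yields $\E\,\e^{\theta(G-\E G)/2}\le\e^{O(\theta^2L)}$. Taking $\pm\theta$ to be a small multiple of $\epsilon$, we obtain $\Prob(|G-\E G|>\epsilon L/3)\le2\e^{-c_0\epsilon^2L}$. Since $F$ is a sum of three such $G$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm-ring}}\label{sec-main}

In view of Lemmas \ref{lem-lower} and \ref{lem-L}, it suffices to show that $1-D(R)\ll\e^{-c_1L}$ for an absolute $c_1>0$. We may assume that $L>0$. Let $\epsilon\le\frac1{100}$ be a positive absolute constant, to be chosen below. Call $a\in R$ \emph{typical} if
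$$
|W(a)-\E W|\le\epsilon L\qquad\text{and}\qquad Y(a)\ge L/7.
$$
This depends only on $\bar a$. Let $\T$ be the set of typical elements. By Lemma~\ref{lem-conc}, its complement has density at most $12\e^{-c_0\epsilon^2L}$. The set
$$
\cS:=\T\setminus\{xy:x,y\in\T\}
$$
is product-free. The theorem therefore follows from the next proposition.

\begin{prop}\label{prop-typ}
If $\epsilon$ is small enough, then in each coset of $J$ contained in $\T$, the proportion of elements that are products of two typical elements is at most $\e^{-L/40}$.
\end{prop}

\begin{proof}
Fix the coset $\bar z$ and write $Z=Z(z)$. Each member of $Z^*$ contributes at least $1$ to $W(z)$, so $|Z^*|\le29L$.

Suppose that $z=xy$ with $x,y$ typical. Define the \emph{pattern} of this factorization to be the collection of left kernels of the $\bar x_v$ and right kernels of the $\bar y_v$, for $v\in Z^*$. They are subspaces of the corresponding kernels of $\bar z_v$.

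We first count the patterns that occur. By \eqref{eq-sylv}, both factors of each summand in \eqref{eq-F} are at least as large at $z$ as at $y$. For $F=W$ and $v\in Z^*$, the second factor is at least $1$ at $z$. Hence
\begin{equation}\label{eq-drop}
\sum_{v\in Z^*}\big(w_v(k_v(z))-w_v(k_v(y))\big)\le W(z)-W(y)\le2\epsilon L,
\end{equation}
and the same holds with $x$ in place of $y$.

Give an $l$-dimensional subspace of the right kernel of $\bar z_v$ the mass $\epsilon^{\Delta}$, where $\Delta=w_v(k_v(z))-w_v(l)$. By Lemma~\ref{lem-weights}(ii), the total mass of all the subspaces is at most
$$
1+\sum_{r\ge1}(4\epsilon)^r\le1+8\epsilon.
$$
For a choice of subspaces obeying \eqref{eq-drop}, the product of the masses is at least $\epsilon^{2\epsilon L}$. So there are at most $\epsilon^{-2\epsilon L}(1+8\epsilon)^{29L}$ such choices. The left kernels are counted in the same way, and the number of patterns is at most
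\begin{equation}\label{eq-patterns}
\exp\big((4\epsilon\log(1/\epsilon)+464\epsilon)L\big).
\end{equation}

Now fix a pattern that occurs, say for the typical pair $x,y$. Let $K$ be as in Lemma~\ref{lem-quot} and put $R'=R/K$. The radical of $R'$ is $J'=(J+K)/K$, and $R'/J'$ is obtained from $R/J$ by deleting the factors indexed by $Z\setminus Z^*$. At indices outside $Z$ all the kernels are zero. Thus the pattern prescribes the kernels at every index of $R'$, and we may apply Proposition~\ref{prop-prod} to $R'$.

To bound the number $N$ appearing there, let $I$ be the set of $i\in Z(y)$ such that $(i,j)$ is selected for some $j\in Z(y)$. Only members of $I$ contribute to $Y(y)$, and each contributes at most $3$, so $|I|\ge L/21$. For such a pair $(i,j)$, Lemma~\ref{lem-quot} shows that $i,j\in Z^*$ and $e_iJ'e_j\ne0$. By \eqref{eq-drop} for $x$, all but at most $2\epsilon L$ of the indices $i\in I$ have $k_i(x)=k_i(z)$, and for these $k_i(x)+k_i(y)>k_i(z)$. Therefore
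$$
N\ge\big(\tfrac1{21}-2\epsilon\big)L.
$$

A uniform element of a coset of $J$ maps to a uniform element of a coset of $J'$, and a factorization in $R$ gives one in $R'$ with the same pattern. So the elements of our coset having a factorization with the given pattern form a proportion at most $2^{-(1/21-2\epsilon)L}$. We multiply this by \eqref{eq-patterns}. Since $\frac1{21}\log2>\frac1{40}$, the result is at most $\e^{-L/40}$ when $\epsilon$ is a sufficiently small absolute constant.
\end{proof}

\begin{remark}
The proof gives somewhat more. The set $\T$ has density $1-O(\rho(R)^c)$, while its product set has density $O(\rho(R)^c)$. Both $\T$ and $\cS$ are invariant under multiplication by units on either side.
\end{remark}

\section{Proof of Theorem~\ref{thm-mod}}\label{sec-mod}

We take two ideas from \cite{KLP1,KLP2}. The first is to keep the residues having between $k$ and $2k$ prime factors in common with $n$, where $k$ is $\e/4$ times the expected number. The second is to obtain the matching bound by weighting the triples on the levels $k,k,2k$. A related extremal problem for families of sets was studied by Kleitman \cite{Kle}. What is needed here is a way to do both without enlarging the modulus, whatever its exponents.

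Let $\PP$ be the set of primes with $p^2\mid n$, and put
$$
t_p=\frac1{p-1},\qquad\Lambda=\sum_{p\in\PP}t_p=\lambda(n)+O(1),\qquad\Pi=\prod_{p\in\PP}\Big(1-\frac1p\Big)\asymp\e^{-\Lambda}.
$$
If $\Lambda<16$, then $1-D(n)\asymp1$ by Lemma~\ref{lem-lower}. So assume that $\Lambda\ge16$, and let $k=\lceil\e\Lambda/4\rceil$. Stirling's formula gives
\begin{equation}\label{eq-stir}
\frac{\Lambda^k}{k!}\asymp\frac{\Lambda^{2k}}{(2k)!}\asymp\binom{2k}k\asymp\frac{\e^{(1-\eta)\Lambda}}{\sqrt\Lambda}.
\end{equation}
We must therefore show that $1-D(n)\asymp\Pi\Lambda^{2k}/(2k)!$.

We begin with the construction. For $a\in\Z/n\Z$, let $\omega_1(a)$ count the $p\in\PP$ with $p\mid a$ and $p^2\nmid a$, and let $\omega_2(a)$ count the $p\in\PP$ with $p^2\mid a$. Checking one prime at a time, we see that
$$
\omega_1(x)+\omega_1(y)\le\omega_1(xy)+2\omega_2(xy).
$$
Hence the set
$$
\{a:\ \omega_1(a)>k,\ \ \omega_1(a)+2\omega_2(a)\le2k\}
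$$
is product-free. The two conditions at $p$ have probabilities $(1-1/p)/p$ and $(1-1/p)/(p(p-1))$, and $\sum_p1/(p(p-1))<1$. It follows that
$$
\Prob(\omega_1=j,\ \omega_2=l)\le\Pi\,\frac{\Lambda^j}{j!\,l!}.
$$
As $k<\frac34\Lambda$, this gives $\Prob(\omega_1\le k)\ll\Pi\Lambda^k/k!$.

Next put $r=2k/\Lambda\in[\e/2,2]$. The sequence $(2k)^j/j!$ is largest at $j=2k$, so $\Lambda^j/j!\le r^{2k-j}\Lambda^{2k}/(2k)!$ for every $j\ge0$. Thus
$$
\Prob(\omega_1+2\omega_2>2k)\le\Pi\frac{\Lambda^{2k}}{(2k)!}\sum_{l\ge0}\frac{r^{2l}}{(r-1)\,l!}\ll\Pi\frac{\Lambda^{2k}}{(2k)!}.
$$
With \eqref{eq-stir}, this proves the upper bound for $1-D(n)$.

For the other direction, write $t_A=\prod_{p\in A}t_p$ for $A\subset\PP$, and let $E_j=\sum_{|A|=j}t_A$.

\begin{lemma}\label{lem-sym}
For $0\le j\le2\Lambda$ we have $2^{-32}\Lambda^j/j!\le E_j\le\Lambda^j/j!$.
\end{lemma}

\begin{proof}
The upper bound comes from expanding $\Lambda^j$. Since $\sum_pt_p^2<2$, expanding $\Lambda E_j$ gives $\Lambda E_j\le(j+1)E_{j+1}+2E_{j-1}$. So the numbers $r_j=j!E_j/\Lambda^j$ satisfy $r_0=r_1=1$ and $r_{j+1}\ge r_j-4r_{j-1}/\Lambda$ for $1\le j\le2\Lambda$. By induction, $r_{j+1}\ge(1-8/\Lambda)r_j\ge r_j/2$ in this range. Hence $r_j\ge(1-8/\Lambda)^{2\Lambda}\ge2^{-32}$.
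\end{proof}

Let $\T_A$ be the set of residues $a$ with $\{p\in\PP:p\mid a\}=A$. It has density $\Pi t_A$. For disjoint $A,B\subset\PP$, choose a random pair $(x,y)$ independently modulo each prime power exactly dividing $n$, as follows.
\begin{itemize}
\item If $p\in A$, take $x$ to be a uniform multiple of $p$ and $y$ an independent uniform unit. If $p\in B$, interchange the roles.
\item For the other $p\in\PP$, take independent uniform units.
\item If $p\notin\PP$, take $x=y=0$ with probability $1/p$, and independent uniform units otherwise.
\end{itemize}
Then $x$, $y$ and $xy$ are uniform on $\T_A$, $\T_B$ and $\T_{A\cup B}$, respectively.

Let $\cS$ be product-free of density $D(n)$, and let $\epsilon_A$ be the proportion of $\T_A$ lying outside $\cS$. The random pair shows that $1\le\epsilon_A+\epsilon_B+\epsilon_{A\cup B}$. Multiply this by $\Pi t_At_B$ and sum over the ordered pairs of disjoint sets $A,B$ of size $k$. We obtain
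$$
\binom{2k}k\Pi E_{2k}\le2E_k\sum_{|A|=k}\Pi t_A\epsilon_A+\binom{2k}k\sum_{|A|=2k}\Pi t_A\epsilon_A.
$$
Each sum on the right is at most $1-D(n)$, and $E_k\ll\binom{2k}k$ by Lemma~\ref{lem-sym} and \eqref{eq-stir}. Hence $1-D(n)\gg\Pi E_{2k}\gg\Pi\Lambda^{2k}/(2k)!$, and Theorem~\ref{thm-mod} is proved.

\section{Proof of Theorem~\ref{thm-dist}}\label{sec-dist}

For $d\mid n$, let $\T_d$ now denote the set of residues $a$ with $\gcd(a,n)=d$. It has $\varphi(n/d)$ elements, and the units act transitively on it. Put $d*d'=\gcd(dd',n)$, so that $\T_d\T_{d'}=\T_{d*d'}$.

Call a family $(\alpha_d)_{d\mid n}$ of numbers in $[0,1]$ \emph{admissible} if, whenever $\alpha_d$, $\alpha_{d'}$ and $\alpha_{d*d'}$ are all positive,
\begin{equation}\label{eq-adm}
\alpha_d+\alpha_{d'}\le1,\qquad\alpha_d+\alpha_{d*d'}\le1,\qquad\alpha_{d'}+\alpha_{d*d'}\le1.
\end{equation}
The three divisors need not be distinct. Inequalities of this kind go back to \cite{PS}; see also \cite[Lemma 2.2]{KLP2}. Define
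$$
D^*(n):=\sup_{\alpha\ {\rm admissible}}\ \sum_{d\mid n}\frac{\varphi(n/d)}n\,\alpha_d.
$$

\begin{lemma}\label{lem-sqfull}
If $s$ is the squarefull part of $n$, then $D^*(n)=D^*(s)$.
\end{lemma}

\begin{proof}
An admissible family for $s$ pulls back under $d\mapsto\gcd(d,s)$ to an admissible family for $n$ with the same value. Conversely, let $\alpha$ be admissible for $n$, and write $n=sm$, where $m$ is squarefree and coprime to $s$. Each $l\mid m$ has $l*l=l$, so $(\alpha_{dl})_{d\mid s}$ is admissible for $s$. The value of $\alpha$ is the average of the values of these families, with weights $\varphi(m/l)/m$.
\end{proof}

\begin{prop}\label{prop-star}
If $n\ge2$ and $q$ is the largest prime power dividing $n$, then
$$
D^*(n)-1/q\le D(n)\le D^*(n).
$$
\end{prop}

\begin{proof}
Let $\cS$ be product-free and put $\alpha_d=|\cS\cap\T_d|/|\T_d|$. Suppose that $\cS$ meets $\T_d$, $\T_{d'}$ and $\T_{d*d'}$. If $y\in\cS\cap\T_{d'}$ is fixed and $x$ is uniform on $\T_d$, then $xy$ is uniform on $\T_{d*d'}$. At most one of $x,xy$ lies in $\cS$. This gives the second inequality in \eqref{eq-adm}, and the third follows by symmetry. For the first, write a member of $\cS\cap\T_{d*d'}$ as $xy$ with $x\in\T_d$ and $y\in\T_{d'}$, and argue in the same way with $xt$ and $t^{-1}y$ for a uniform unit $t$. So $\alpha$ is admissible, and $D(n)\le D^*(n)$.

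Now let $\alpha$ be any admissible family. We round it as in the half-integrality theorem for vertex packings \cite{NT}. Take $\theta$ uniform on $(0,\frac12)$, and let $\alpha'_d$ be $0$, $\frac12$ or $1$ according as $\alpha_d\le\theta$, $\theta<\alpha_d\le1-\theta$, or $\alpha_d>1-\theta$. The mean of $\alpha'_d$ is $\alpha_d$, so we may fix $\theta$ such that the value of $\alpha'$ is at least that of $\alpha$. By \eqref{eq-adm}, if $\alpha'_d$, $\alpha'_{d'}$ and $\alpha'_{d*d'}$ are all positive, then they all equal $\frac12$.

To realize the halves we use a quadratic character, as in \cite[Section 5]{KLP1}. Write $q=p^b$, and for $a\not\equiv0\pmod q$ write $a=p^va'$ with $p\nmid a'$. If $p$ is odd, let $\chi(a)$ be the Legendre symbol $(a'/p)$. If $p=2$ and $v\le b-2$, let $\chi(a)=(-1)^{(a'-1)/2}$. Put $\chi(a)=0$ for all other residues, which have density at most $2/q$. Then $\chi(xy)\in\{0,\chi(x)\chi(y)\}$. On each $\T_d$, either $\chi$ vanishes identically or it takes the values $\pm1$ equally often.

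Let $\cS$ consist of all of $\T_d$ when $\alpha'_d=1$, together with the part of $\T_d$ where $\chi=-1$ when $\alpha'_d=\frac12$. If $x,y,xy\in\cS$, then $\chi(x)=\chi(y)=\chi(xy)=-1$, which is impossible. So $\cS$ is product-free, and its density falls short of the value of $\alpha'$ by at most $1/q$.
\end{proof}

Since $n$ divides the least common multiple of $1,\dots,q$, Chebyshev's estimate gives $q\gg\log n$. The first assertion of Theorem~\ref{thm-dist} now follows from Lemma~\ref{lem-sqfull} and Proposition~\ref{prop-star}.

Fix $u$ and a squarefull $s$. If $D^*(s)\le u$, then no integer with squarefull part $s$ lies in $\Nn(u)$. If $D^*(s)>u$, then all but finitely many do. The integers with squarefull part $s$ have asymptotic density
$$
\frac6{\pi^2s}\prod_{p\mid s}\Big(1+\frac1p\Big)^{-1}.
$$
Those whose squarefull part exceeds $T$ have upper density at most the sum of $1/s$ over squarefull $s>T$, which tends to $0$ as $T\to\infty$. This proves that $\delta(u)$ exists and has the stated value.

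It remains to estimate $\delta(u)$ for $u$ near $1$. Define $\ell$ by $\e^{-\eta\ell}/\sqrt{1+\ell}=1-u$, so that
$$
\e^\ell\asymp\Big((1-u)^2\log\frac1{1-u}\Big)^{-1/(2\eta)}.
$$
By Theorem~\ref{thm-mod}, there is an absolute constant $C_2$ with
$$
\{n:\lambda(n)\ge\ell+C_2\}\subset\Nn(u)\subset\{n:\lambda(n)\ge\ell-C_2\}.
$$
By Mertens' theorem, the set on the left contains all multiples of $\prod_{p\le y}p^2$ for some $y$ with $\log y\ll\e^\ell$. Hence $\delta(u)\ge\e^{-O(y)}$, and $\log\log(1/\delta(u))\ll\e^\ell$.

The reciprocals of any $t\ge3$ distinct primes have sum at most $\log\log t+O(1)$. So there is an integer $t$, with $\log t\gg\e^\ell$, such that each member of the set on the right is divisible by the squares of $t$ distinct primes. Thus $\delta(u)\le(\sum_pp^{-2})^t\le2^{-t}$, and $\log\log(1/\delta(u))\gg\e^\ell$. This finishes the proof of Theorem~\ref{thm-dist}.

\end{document}
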